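\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vare}{\varepsilon}
\newcommand{\Cap}{\operatorname{cap}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AM}{\mathcal{A}_M}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}

\begin{document}
\title[2D viscous flow around an obstacle of small capacity]{Two-dimensional viscous flow around an obstacle of small capacity: the sharp rate and the wake}
\author{Claude}
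\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare 2D Navier-Stokes flow outside an arbitrary compact set $K$ with the full-plane flow having the same initial data. The initial vorticity may be any finite measure, of any size. We prove that the $L^2$ distance between the two flows at time $t$ is bounded by the capacity of $K$ at the length scale $\sqrt{\nu t}$, once this capacity is below an absolute threshold. The constant depends only on the Reynolds number of the data. We also identify the leading term of the difference: it is the linear response to a friction force equal to twice the equilibrium measure of $K$. For the shrinking obstacle of Iftimie, Lopes Filho and Nussenzveig Lopes this gives, for every circulation, the exact rate $1/|\log\vare|$ and the profile of the wake. The proof combines a multiscale solenoidal cutoff, an energy estimate which forgets the initial energy, and a blow-up argument.
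\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The aim of this article is to compute the error made by ignoring a small material obstacle in a two-dimensional incompressible viscous flow. In \cite{ILN}, Iftimie, Lopes Filho and Nussenzveig Lopes considered the no-slip Navier-Stokes flow $u^\vare$ outside $\vare\Omega$, where $\Omega$ is a fixed smooth, bounded, simply connected domain. The initial vorticity $\omega_0\in C_c^\infty(\real^2\setminus\{0\})$ and the initial circulation $\gamma$ around the obstacle are fixed. They proved that, if $|\gamma|/\nu$ is small, subsequences of $u^\vare$ converge in $L^2_\loc$ to a full-plane weak solution with initial vorticity $\omega_0+\gamma\delta$. Their argument gives no rate. Two of the problems they pose are to remove the smallness condition and to describe the wake of the obstacle.

We will show that the influence of an obstacle is governed by its capacity at the diffusion length. Let $K$ be any compact set, with any number of components and no regularity. Let the initial velocity be the sum of a field whose vorticity is a finite measure and a field of finite energy, both arbitrarily large. Denote by $u^K$ the flow outside $K$, extended by zero, and by $u$ the full-plane flow. Then
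\begin{equation}\label{intro1}
\|u^K(t)-u(t)\|_{L^2(\real^2)}\le C\,\nu\,\Cap_{\sqrt{\nu t}}(K)
\end{equation}
whenever the capacity is below an absolute threshold. The constant $C$ depends only on the size of the data divided by $\nu$, and not on $K$ or $t$. Moreover, up to an error of smaller order, $u^K-u$ solves the Navier-Stokes equations linearized at $u$ with the force $-2\nu u\lambda$, where $\lambda$ is the equilibrium measure of $K$. This is Theorem \ref{main}. In the setting of \cite{ILN} we obtain, for every $\gamma\in\real$,
\begin{equation}\label{intro2}
u^\vare(t)=u(t)+\frac{4\pi}{|\log\vare|}\,z_*(t)+o\Big(\frac1{|\log\vare|}\Big)\quad\text{in }L^2(\real^2),
\end{equation}
where $z_*$ is the linear response to the point force $-\nu u(t,0)\delta$. It follows that the rate in \eqref{intro1} is optimal. We also show that obstacles confined to a bounded region disappear in the limit if and only if their capacity tends to zero.

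Since \cite{ILN}, viscous limits have been obtained for obstacles collapsing to a curve \cite{Lacave}, for a punctured torus \cite{CDPRX} and for a small moving body \cite{LT}. By scaling, the small obstacle limit is related to large-time behavior in a fixed exterior domain, which was determined for small circulation by Iftimie, Karch and Lacave \cite{IKL} and by Gallay and Maekawa \cite{GM}. Dalibard and Gallay \cite{DG} treat a point vortex in a half-plane. The coefficient $4\pi/|\log\vare|$ is the classical drag coefficient of a thin cylinder, see \cite{Batchelor}. Friction terms of capacitary type go back, for periodic arrays of holes, to Allaire \cite{Allaire}, and drag is compared with capacity in \cite{Bresch}. We are not aware of an earlier estimate like \eqref{intro1}, nor of a proof of \eqref{intro2}, even for small $\gamma$.

Several ideas used below come from elsewhere. Our energy estimate compares the flow with a vortex taken at a later time, as in \cite{GM}, and uses a form of Fourier splitting \cite{Schonbek,BM}. Deducing an estimate from a Liouville theorem by blow-up is a standard device, see \cite{Simon}. Our Liouville theorem rests on the work of Gallay and Wayne \cite{GW} on the Lamb-Oseen vortex. Initial traces are identified through H\"older continuity for a drift equation, as in \cite{GGL}.

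There are eight further sections. Section 2 computes the Stokes resistance of a set of small capacity. Section 3 formulates the problem. Section 4 contains the a priori estimates, and Section 5 describes the force exerted by the obstacle. In Section 6 we prove the Liouville theorem, and in Section 7 the stability of full-plane flows. The main result is stated and proved in Section 8. Section 9 contains final comments.

We end with some notation. From now on $\nu=1$; the general case follows by considering $\nu^{-1}u(t/\nu,x)$. We write $\|\cdot\|_p$ for the norm of $L^p(\real^2)$, $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing and $\PP$ for the Leray projector of the plane. We set $x^\perp=(-x_2,x_1)$ and $H=x^\perp/(2\pi|x|^2)$. Our convention for tensor products is $\langle a\otimes c,\nabla\phi\rangle=\int(a\cdot\nabla\phi)\cdot c$. To \emph{rescale} means to replace $u$ by $ru(r^2t,rx)$ and $K$ by $K/r$.

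\section{Estimates for the Stokes resistance}

For $\ell>0$ we use the notation
\[
(f,g)_\ell=\langle\nabla f,\nabla g\rangle+\ell^{-2}\langle f,g\rangle,\quad
\|f\|_{(\ell)}^2=(f,f)_\ell,\quad
[f]_\ell=\|f\|_\infty+\ell^{1/3}\|\nabla f\|_3 .
\]
The capacity of a compact set $K$ at scale $\ell$ is
\[
\Cap_\ell(K)=\inf\{\|f\|_{(\ell)}^2:\ f\in C_c^\infty(\real^2),\ f\ge1\text{ on }K\}.
\]
It is nonincreasing in $\ell$, and $\Cap_\ell(K)=\Cap_1(K/\ell)$. Let $\GG$ be the fundamental solution of $1-\Delta$. It is positive and radially decreasing, and $2\pi\GG(x)-\log_+(1/|x|)$ is bounded.

We recall some classical facts, see \cite[Chapter 2]{AH}. The set $K$ carries a positive measure $\lambda\in H^{-1}$ of mass $\Cap_\ell(K)$, its equilibrium measure. The potential $\GG(\cdot/\ell)*\lambda$ is the minimizer in $H^1$ of the problem above. It is at most $1$ everywhere and equals $1$ in the interior of $K$. If compact sets decrease to $K$, their capacities converge to that of $K$ and their equilibrium measures converge weakly to $\lambda$.

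In the rest of this section $\lambda$ is the equilibrium measure at scale $1$, and $\kappa>0$ is a small number such that
\begin{equation}\label{setting}
\Cap_1(K)\le\kappa,\qquad \ell_0\equiv\exp(-\kappa^{-1/4})\le\ell\le1 .
\end{equation}
The symbol $o(\cdot)$ refers to $\kappa\to0$, uniformly in $K$, $\ell$ and the vector fields involved.

\begin{lemma}\label{cutoff}
For each $\epsilon>0$ there is $\kappa_\epsilon>0$ with the following property. Assume \eqref{setting} with $\kappa\le\kappa_\epsilon$, and let $\Phi$ be a smooth solenoidal field with $[\Phi]_\ell\le1$. Then there is a smooth solenoidal field $\Phi^K$, vanishing near $K$ and equal to $\Phi$ outside a compact set, such that
\[
\|\Phi^K\|_\infty\le2,\qquad \|\Phi-\Phi^K\|_{(\ell)}^2\le2\int|\Phi|^2\,d\lambda+\epsilon\kappa .
\]
\end{lemma}

\begin{proof}
Fix a small $\eta>0$. In this proof $C$ is an absolute constant, while $C_\eta$, $c>0$ and the terms $o(\cdot)$ may depend on $\eta$. We replace $\lambda$ by the equilibrium measure of a small closed neighborhood of $K$, which changes $\int|\Phi|^2d\lambda$ by at most $\eta\kappa$. Thus $\lambda$ has mass at most $2\kappa$, $\GG*\lambda\le1$ everywhere and $\GG*\lambda=1$ on $K$.

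\emph{Step 1: good scales.} Set
\[
L_k=\kappa^{-1/2}(1+\eta^2)^k,\quad r_k=e^{-L_k},\quad d_k=L_k-L_{k-1},\quad m_k(x)=\lambda(B(x,r_k)),
\]
the discs being open. Sums over $k$ start at $k=1$. Note that $\sum1/d_k=o(1)$ and
\[
2\pi\,\GG*\lambda(x)=\int_{L_0}^\infty\lambda(B(x,e^{-L}))\,dL+o(1).
\]
Hence $\sum d_km_k\le2\pi+o(1)$ everywhere, and $\sum d_km_{k-1}\ge2\pi-o(1)$ on $K$. Since $\sum d_km_{k-1}=o(1)+(1+\eta^2)\sum d_km_k$, we find
\begin{equation}\label{sums}
\sum d_km_{k-1}\le2\pi+C\eta^2,\qquad\sum d_k(m_{k-1}-m_k)\le C\eta^2\quad\text{in }\real^2,
\end{equation}
and $\sum d_km_k>2\pi-C\eta^2$ on $K$. The functions $m_k$ are lower semicontinuous, so by compactness the last inequality holds on $K$ with the sum stopped at some finite $N$.

Call $x\in K$ \emph{$k$-good} if $m_{k-1}(x)\le(1+\eta)m_k(x)$ and $m_k(x)\ge L_k^{-2}$. Otherwise $m_k(x)\le\eta^{-1}(m_{k-1}(x)-m_k(x))+L_k^{-2}$. So \eqref{sums} gives
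\begin{equation}\label{good}
\sum_{k\le N,\ x\text{ is $k$-good}}d_km_k(x)\ge2\pi-C\eta\qquad\text{for all }x\in K.
\end{equation}

Let $Y_k$ be a maximal set of $k$-good points with mutual distances at least $2r_k$. It has at most $L_k^2$ elements. Distinct points $y,y'\in Y_k$ are more than $r_{k-1}/2$ apart. Otherwise both $m_{k-1}(y)$ and $m_{k-1}(y')$ would be at least $m_k(y)+m_k(y')$, which contradicts goodness of the point with smaller $m_k$.

Put $R_k=r_{k-1}e^{-\eta d_k}$ and $\rho_k=r_ke^{\eta d_k}$. For small $\kappa$ we have $3r_k\le\rho_k<R_k\le r_{k-1}/4$, so the discs $B(y,R_k)$, $y\in Y_k$, are disjoint. Choose a smooth radial function $0\le\theta_k\le1$, equal to $1$ on $B(0,\rho_k)$ and to $0$ outside $B(0,R_k)$, which is nearly affine in $\log|x|$ in between, so that
\[
|\nabla\theta_k|\le\frac{1+C\eta}{d_k|x|},\qquad|\Delta\theta_k|\le\frac{C_\eta}{d_k^2|x|^2},\qquad|\nabla^2\theta_k|\le\frac{C_\eta}{d_k|x|^2}.
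\]

\emph{Step 2: flattening the stream function.} Write $\Phi=\nabla^\perp\psi_0$. Let $A$ be a large absolute constant. Given $\psi_{k-1}$, define for $y\in Y_k$, with the index $k$ suppressed,
\[
a_y=\frac{1+A\eta}{2\pi}\,(|\Phi(y)|+\eta)\,d_km_k(y),\qquad S_y=\sup_{B(y,R_k)}|\nabla\psi_{k-1}|,
\]
and $c_y=\min(1,a_y/S_y)$, with $c_y=1$ if $S_y=0$. Then set
\[
\psi_k=\psi_{k-1}-\sum_{y\in Y_k}c_y\,\theta_k(\cdot-y)\,\big(\psi_{k-1}-\psi_{k-1}(y)\big),\qquad\Phi^K=\nabla^\perp\psi_N .
\]

Let $J_k(x)=\sup_{B(x,r_k)}|\nabla\psi_k|$. On $B(y,R_k)$ we have $|\nabla\psi_k|\le(1+2/d_k)S_y$. If this disc meets $B(x,r_k)$, it lies in $B(x,r_{k-1})$. Therefore
\[
J_k(x)\le(1+2/d_k)J_{k-1}(x)\qquad\text{for all }x.
\]
As $P\equiv\prod(1+2/d_k)=1+o(1)$, all the $\nabla\psi_k$ are bounded by $2$.

If $x$ is $k$-good, there is $y\in Y_k$ with $|x-y|<2r_k$. Then $B(x,r_k)\subset B(y,\rho_k)$, so
\[
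J_k(x)\le(1-c_y)S_y\le(J_{k-1}(x)-a_y)_+ .
\]
Furthermore $m_k(x)\le m_{k-1}(y)\le(1+\eta)m_k(y)$. By Morrey's inequality the oscillation of $\Phi$ on discs of radius $r_0$ is at most $C(r_0/\ell_0)^{1/3}=o(1)$, so $|\Phi(y)|+\eta>J_0(x)$. By \eqref{good}, if $A$ is large, the numbers $a_y$ attached to a point $x\in K$ in this way add up to more than $PJ_0(x)$. The two recursive inequalities then force $J_N(x)=0$. Hence $\Phi^K$ vanishes near $K$.

\emph{Step 3: the energy.} The set $O$, union of all the discs $B(y,R_k)$, has area at most $r_0$, and $\Phi^K=\Phi$ outside $O$. Consequently
\[
\ell^{-2}\|\Phi-\Phi^K\|_2^2+\|\nabla\Phi\|_{L^2(O)}^2\le9r_0\ell_0^{-2}+r_0^{1/3}\ell_0^{-2/3}=o(\kappa).
\]
It remains to estimate $\|\nabla(\Phi-\Phi^K)\|_2=\|\Delta(\psi_N-\psi_0)\|_2$. On $B(y,R_k)$ we have $\Delta\psi_k=(1-c_y\theta_k)\Delta\psi_{k-1}-g_k$, where
\[
g_k=c_y\big(2\nabla\theta_k\cdot\nabla\psi_{k-1}+(\psi_{k-1}-\psi_{k-1}(y))\Delta\theta_k\big)
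\]
and $\theta_k$ is centered at $y$. Put $g_k=0$ outside these discs. Since $0\le c_y\theta_k\le1$, induction gives
\begin{equation}\label{laplace}
|\Delta(\psi_N-\psi_0)|\le|\Delta\psi_0|\mathbf 1_O+\sum|g_k| .
\end{equation}
The same computation for the Hessian, with $\sum1/d_k=o(1)$, gives
\[
|\nabla^2\psi_{k-1}|\le|\nabla\Phi|+1/r_{k-1},\qquad\sum_{j<k}|g_j|\le1/r_{k-1}.
\]
The first bound and Morrey's inequality show that the oscillation of $\nabla\psi_{k-1}$ on $B(y,R_k)$ is at most $C(R_k/\ell_0)^{1/3}+CR_k/r_{k-1}\le e^{-cL_k}$. Let $\vartheta$ be the angle between $x-y$ and $\nabla\psi_{k-1}(y)$. As $c_yS_y\le a_y$, on the annulus $\rho_k\le|x-y|\le R_k$ we get
\[
|g_k(x)|\le\frac{2+C\eta}{d_k|x-y|}\Big(a_y\big(|\cos\vartheta|+o(1)\big)+e^{-cL_k}\Big),
\]
and $g_k$ vanishes off these annuli. Integrating in polar coordinates, and noting that $4\pi a_y^2/d_k\le\pi^{-1}(1+C\eta)(|\Phi(y)|+\eta)^2d_km_k(y)^2$, we obtain
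\begin{align*}
\sum_k\|g_k\|_2^2&\le\frac{1+C\eta}{\pi}\sum_k\sum_{y\in Y_k}(|\Phi(y)|+\eta)^2d_km_k(y)^2+o(\kappa)\\
&\le\frac{1+C\eta}{\pi}\int(|\Phi|+2\eta)^2\sum_kd_km_{k-1}\,d\lambda+o(\kappa)\le2\int|\Phi|^2d\lambda+C\eta\kappa .
\end{align*}
Here we used that $m_k(y)\le m_{k-1}(x)$ for $x\in B(y,r_k)$, and then \eqref{sums}. Finally $\|g_k\|_1\le CL_k^2R_k$, so
\[
\sum_{j<k}\int|g_jg_k|\le C\sum_kL_k^2e^{-\eta d_k}=o(\kappa).
\]
In view of \eqref{laplace}, the lemma follows by taking $\eta$ small.
\end{proof}

We fix $\kappa_0$ to be the constant $\kappa_\epsilon$ for $\epsilon=1$. Let $\VV$ be the space of smooth solenoidal fields with compact support in $\real^2\setminus K$. Let $X$ and $V$ be its closures in $L^2(\real^2)$ and $H^1(\real^2)$, and let $V_0$ be the space of all solenoidal fields in $H^1(\real^2)$. An element of $V_0$ which vanishes near $K$ belongs to $V$: one cuts off its stream function at infinity and mollifies.

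Let $Q=Q_\ell$ be the $(\cdot,\cdot)_\ell$-orthogonal projection of $V_0$ onto the complement of $V$. By the previous remark, $Q\Phi$ depends only on the values of $\Phi$ near $K$. It therefore makes sense for every solenoidal $\Phi\in H^1_\loc$.

\begin{proposition}\label{resistance}
Assume \eqref{setting} with $\kappa\le\kappa_0$. For solenoidal fields $\Phi$ and $\Psi$,
\[
\Big|(Q\Phi,Q\Psi)_\ell-2\int\Phi\cdot\Psi\,d\lambda\Big|\le o(\kappa)\,[\Phi]_\ell[\Psi]_\ell .
\]
In particular $\|Q\Phi\|_{(\ell)}\le C\sqrt\kappa\,[\Phi]_\ell$, with $C$ absolute.
\end{proposition}

\begin{proof}
By polarization and mollification we may take $\Psi=\Phi$ smooth, with $[\Phi]_\ell\le1$. Put $I=\int|\Phi|^2d\lambda$. Since $Q\Phi=Q(\Phi-\Phi^K)$, Lemma \ref{cutoff} gives $\|Q\Phi\|_{(\ell)}^2\le2I+o(\kappa)$.

For the lower bound, note that $\Phi\lambda\in H^{-1}$ vanishes on $V$, so $I=\langle\Phi\lambda,Q\Phi\rangle$. The kernel of $\PP(1-\Delta)^{-1}$ is
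\[
\mathcal E(x)=\tfrac12\GG(x)\,\mathrm{Id}+\big(\overline\GG(x)-\GG(x)\big)\Big(\frac{x\otimes x}{|x|^2}-\tfrac12\mathrm{Id}\Big),
\]
where $\overline\GG(x)$ is the mean of $\GG$ over $B(0,|x|)$. The second term is bounded. Since $0\le\GG(x/\ell)\le\GG(x)$ and $\GG*\lambda\le1$, the squared dual norm of $\Phi\lambda$ on $(V_0,\|\cdot\|_{(\ell)})$ is
\[
\iint\Phi(x)\cdot\mathcal E\Big(\frac{x-y}\ell\Big)\Phi(y)\,d\lambda(x)d\lambda(y)\le\frac I2+C\kappa^2 .
\]
Hence $\|Q\Phi\|_{(\ell)}^2\ge I^2/(I/2+C\kappa^2)\ge2I-4C\kappa^2$.
\end{proof}

\section{The obstacle problem}

For $M>0$, let $\AM$ be the set of initial velocities
\[
u_0=H*\mu+v_0,\qquad|\mu|(\real^2)+\|v_0\|_2\le M,
\]
where $\mu$ is a signed measure and $v_0$ is solenoidal. This set is invariant under translation and rescaling, and it is sequentially compact in the sense of distributions. From now on constants, and the terms $o(\cdot)$, may depend on $M$.

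We write $U(t)=e^{t\Delta}u_0$. By Young's inequality and Plancherel's theorem,
\begin{gather}
\|\nabla^jU(t)\|_p\le Ct^{\frac1p-\frac{1+j}2}\quad(2\le p\le\infty,\ (j,p)\ne(0,2)),\qquad\|U(t)\|_{L^{2,\infty}}\le C,\label{heat1}\\
\|U(t)-U(s)\|_2^2\le C\log(et/s)\quad(s\le t),\qquad\|U(t)-u_0\|_{\dot H^{-1}}\le C\sqrt t .\label{heat2}
\end{gather}
A \emph{background field} is a smooth, bounded, solenoidal field $b$ which vanishes near $K$ and satisfies $b-U(1)\in H^1$. One obtains such a field by cutting off the stream function of $U(1)$. Two background fields differ by an element of $V$.

\begin{definition}\label{sol}
A field $u$ is a solution outside $K$ with initial velocity $u_0$ if:
\begin{enumerate}
\item $w=u-b$ belongs to $C((0,\infty);X)\cap L^2_\loc((0,\infty);V)$;
\item for all $\phi\in\VV$ we have $\frac d{dt}\langle u,\phi\rangle=\langle u\otimes u-\nabla u,\nabla\phi\rangle$, and $\langle u(t),\phi\rangle\to\langle u_0,\phi\rangle$ as $t\to0$;
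\item $\|w(t)\|_2=o(|\log t|)$ as $t\to0$.
\end{enumerate}
\end{definition}

This notion is independent of $b$ and invariant under rescaling. The case $K=\emptyset$ is the full-plane problem. If $u_0-b$ acts on $\VV$ as an $L^2$ field, the Galerkin method gives a unique solution with $w\in C([0,\infty);X)\cap L^2_\loc([0,\infty);V)$, see \cite[Chapter III]{Temam}. We call it the Leray solution. Condition (3) serves only to admit data of locally infinite energy, for which existence is shown in Remark \ref{exist}.

The flows $u^\vare$ of \cite{ILN} are the Leray solutions for
\begin{equation}\label{ilndata}
K=\vare\overline\Omega,\qquad u_0'=H*\omega_0+\gamma H(\cdot-\vare x_0),
\end{equation}
where $x_0$ is any point of $\Omega$. Indeed, the initial velocity of \cite{ILN} has the same curl as $u_0'$ outside $K$ and the same circulation around $K$. The two fields therefore differ there by a gradient, which annihilates $\VV$.

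\section{Initial layer and velocity estimates}

The next estimate does not involve the initial energy, nor any property of $K$ other than the existence of a background field.

\begin{proposition}\label{layer}
Let $u$ be a solution with $u_0\in\AM$, and let $b$ be a background field with $\|b\|_\infty+\|b-U(1)\|_{H^1}\le M'$. There is $C=C(M,M')$ such that, for $0<t\le1$ and $\phi\in V$,
\begin{gather}
\|u(t)-b\|_2^2+\int_t^1\|\nabla u\|_2^2\,ds\le C\log(e/t),\label{lay1}\\
|\langle u(t)-U(t),\phi\rangle|\le C\sqrt t\,\log(e/t)\,\|\nabla\phi\|_2 .\label{lay2}
\end{gather}
Moreover $\|\partial_tu\|_2+\|\nabla u\|_2\le C$ on $[3/4,1]$.
\end{proposition}

\begin{proof}
We use Ladyzhenskaya's inequality $\|w\|_4^2\le C\|w\|_2\|\nabla w\|_2$ freely. It shows that $\partial_tw\in L^2_\loc((0,\infty);V')$, so we may test the equation with $w$:
\[
\tfrac12\tfrac d{dt}\|w\|_2^2+\|\nabla w\|_2^2=\langle u\otimes b-\nabla b,\nabla w\rangle\le C(1+\|w\|_2)\|\nabla w\|_2 .
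\]
Hence, for a suitable $C_1$, the function $E(t)=e^{-C_1t}(1+\|w(t)\|_2^2)$ satisfies
\begin{equation}\label{energy}
E'+e^{-C_1}\|\nabla w\|_2^2\le0\quad\text{on }(0,1].
\end{equation}
Set $t_j=4^{-j}$, $E_j=E(t_j)$, $e_j=E_{j+1}-E_j\ge0$, and
\[
F_j=\sum_{n\ge0}2^{-n/2}E_{j+n},\qquad D_j=1+F_{j+1}-F_j=1+\sum_{n\ge0}2^{-n/2}e_{j+n}.
\]
By condition (3), $F_j=o(j^2)$ as $j\to\infty$.

Let $I(t)=\int_0^t(\|u\|_4^2+\|\nabla u\|_2)\,ds$. The integrand is at most $C(1+\sqrt E\,\|\nabla w\|_2)$. By \eqref{energy} and the Cauchy-Schwarz inequality,
\begin{equation}\label{Ibound}
I(t_j)\le C\sum_{i\ge j}\big(4^{-i}+2^{-i}\sqrt{E_{i+1}e_i}\big)\le C2^{-j}\sqrt{F_jD_j}.
\end{equation}
We integrate the equation from $0$ to $t$ and use \eqref{heat2} to get
\begin{equation}\label{weak}
|\langle u(t)-U(t),\phi\rangle|\le(I(t)+C\sqrt t)\,\|\nabla\phi\|_2,\qquad\phi\in V.
\end{equation}
Taking $\phi=w(t)$ gives
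\[
\|w(t)\|_2^2\le\|U(t)-b\|_2^2+2(I(t)+C\sqrt t)\|\nabla w(t)\|_2 .
\]
By \eqref{energy} we can choose $t\in(t_{j+1},t_j)$ with $w(t)\in V$ and $\|\nabla w(t)\|_2\le C2^j\sqrt{D_j}$. With \eqref{heat2} and \eqref{Ibound} this yields $E_j\le C(1+j)+CD_j\sqrt{F_j}$. Also $F_j=E_j+2^{-1/2}F_{j+1}$, whence $F_j\le C(E_j+D_j)$. Therefore, for some $C_2\ge1$,
\[
F_j\le C_2\big(1+j+(F_{j+1}-F_j)^2\big)\qquad\text{for all }j\ge0 .
\]

Suppose that $F_j\ge2C_2(1+j)+8C_2^3$ for some $j$. Then
\[
F_{j+1}-F_j\ge(F_j/2C_2)^{1/2}\ge2C_2 ,
\]
so the same supposition holds for $j+1$, and hence for all larger indices. The displayed inequality then makes $F_j$ grow at least quadratically, a contradiction. Thus $F_j\le C(1+j)$. This proves \eqref{lay1} and, by \eqref{Ibound} and \eqref{weak}, also \eqref{lay2}.

Now let $y(t)=(w(t)-w(t-\delta))/\delta$, with $0<\delta<1/4$. By \eqref{lay1}, $y$ is bounded in $L^2(1/2,1;V')$. It satisfies
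\[
\tfrac12\tfrac d{dt}\|y\|_2^2+\|\nabla y\|_2^2=-\langle y\cdot\nabla u,y\rangle\le\tfrac12\|\nabla y\|_2^2+C\|\nabla u\|_2^2\|y\|_2^2 .
\]
We multiply by $(t-1/2)^2$ and use
\[
2(t-1/2)\|y\|_2^2\le\tfrac12(t-1/2)^2\|y\|_{H^1}^2+2\|y\|_{V'}^2 .
\]
Gronwall's lemma bounds $\|y\|_2$ on $[3/4,1]$, uniformly in $\delta$. This bounds $\partial_tu$, and \eqref{energy} then bounds $\nabla u$.
\end{proof}

\begin{remark}\label{exist}
{\em Solutions exist for every $K$ and every $u_0\in\AM$. The Leray solutions with data $U(1/n)\in\AM$ satisfy \eqref{lay1} and \eqref{lay2} uniformly in $n$, with a fixed $b$, and the energy inequality controls them for $t\ge1$. The Aubin-Lions lemma gives a limit, which attains $u_0$ by \eqref{lay2}.}
\end{remark}

\begin{corollary}\label{velocity}
Let $u_0\in\AM$ and $\Cap_1(K)\le\kappa\le\kappa_0$, with $\kappa>0$. Set $\tau=\ell_0^2=\exp(-2\kappa^{-1/4})$. Every solution satisfies, for $\tau\le t\le1$ and $\phi\in V$,
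\begin{gather*}
\|u(t)-U(t)\|_2+t^{1/4}\|u(t)\|_4+t^{1/2}\|\nabla u(t)\|_2\le C,\\
|\langle u(t)-U(t),\phi\rangle|\le C\sqrt t\,\|\nabla\phi\|_2,
\end{gather*}
and $t\|\partial_tu(t)\|_2\le C$ for almost every such $t$. Here $C=C(M)$. If $K=\emptyset$, these bounds hold for all $t>0$.
\end{corollary}

\begin{proof}
Let $\ell=\sqrt t$. By \eqref{heat1}, $[U(t)]_\ell\le C/\ell$. Lemma \ref{cutoff}, applied to a multiple of $U(t)$, gives a background field with $\|b\|_\infty+\|b-U(t)\|_{(\ell)}\le C/\ell$. If $K=\emptyset$ we take $b=U(t)$. We rescale $t$ to $1$ and apply Proposition \ref{layer}.
\end{proof}

\section{The force exerted by the obstacle}

For fields on $(0,1]\times\real^2$ and $0\le\sigma\le1/4$ we introduce the Kato-type norms
\[
|z|_\sigma=\sup_{0<t\le1}t^{\sigma+1/4}\|z(t)\|_4,\qquad N_\sigma(z)=|z|_\sigma+\sup_{0<t\le1}t^\sigma\|z(t)\|_2,
\]
and the operators
\[
\II f(t)=\int_0^te^{(t-s)\Delta}\PP f(s)\,ds,\qquad\BB(a,z)=-\II\operatorname{div}(a\otimes z).
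\]
Estimating $a\otimes z$ in $L^2$ gives, for $0\le r<1$ and $\sigma_1+\sigma_2=\sigma$,
\begin{equation}\label{bilinear}
N_\sigma(\BB(a,z))+\sup_{0<t\le1}t^{\sigma+r/2}\|\BB(a,z)(t)\|_{\dot H^r}\le C_r|a|_{\sigma_1}|z|_{\sigma_2}.
\end{equation}
We call $u$ a \emph{mild solution} if $|u|_0<\infty$ and $u=U+\BB(u,u)$. By Corollary \ref{velocity}, full-plane solutions are mild, with $|u|_0\le C(M)$. By the usual bootstrap, mild solutions are smooth, with bounded derivatives for $t$ away from $0$, and
\begin{equation}\label{smooth}
[u(t)]_{\sqrt t}\le Ct^{-1/2},
\end{equation}
where $C$ depends only on $M$ and $|u|_0$.

We will need the following bound for singular forces:
\begin{multline}\label{singular}
\text{if }|\langle f(s),\phi\rangle|\le As^{-1/2-\sigma}[\phi]_{\sqrt s}\text{ for all }\phi\in V_0\text{ and a.e. }s,\\
\text{then }N_\sigma(\II f)\le CA .
\end{multline}
Indeed, for $p=2$ and $p=4/3$ we have
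\[
[e^{(t-s)\Delta}\PP\phi_0]_{\sqrt s}\le Ct^{1/6}(t-s)^{-1/p-1/6}\|\phi_0\|_p .
\]
Since $1/p+1/6<1$, \eqref{singular} follows by duality.

For the rest of this section $u^K$ is a solution as in Corollary \ref{velocity}, and $\lambda$ is the equilibrium measure at scale $1$. We define the force $f$ to be zero for $t<\tau$, and
\[
f=\partial_tu^K-\Delta u^K+\PP(u^K\cdot\nabla u^K)\quad\text{in }\real^2\quad\text{for }\tau<t<1.
\]

\begin{lemma}\label{force}
For almost every $t\in(\tau,1)$ there is a solenoidal field $\Psi(t)$ such that
\[
[\Psi]_{\sqrt t}\le Ct^{-1/2},\qquad t^{1/4}\|\Psi-u^K\|_4\le C\sqrt\kappa,
\]
and, for all $\phi\in V_0$,
\[
\Big|\langle f,\phi\rangle+2\int\Psi\cdot\phi\,d\lambda\Big|\le o(\kappa)\,t^{-1/2}[\phi]_{\sqrt t}.
\]
In particular $N_0(\II f)\le C\kappa$.
\end{lemma}

\begin{proof}
Let $\ell=\sqrt t$ and define $\Psi$ by
\[
(\ell^{-2}-\Delta)(\Psi-U)=\ell^{-2}(u^K-U)+\Delta U-\partial_tu^K-\PP(u^K\cdot\nabla u^K).
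\]
After rescaling $t$ to $1$, Corollary \ref{velocity} bounds the right-hand side in $L^2+L^{4/3}$. So $\Psi-U$ is bounded in $H^2+W^{2,4/3}$, which embeds in $H^1\cap W^{1,3}\cap L^\infty$. This proves the first estimate.

By construction $\langle f,\phi\rangle=(u^K-\Psi,\phi)_\ell$ on $V_0$. The equation says that $f$ vanishes on $V$, so $\Psi-u^K$ is orthogonal to $V$. Since $Qu^K=Qb+Qw=0$, we get $\Psi-u^K=Q\Psi$. Thus $\langle f,\phi\rangle=-(Q\Psi,Q\phi)_\ell$. The remaining estimates follow from Proposition \ref{resistance}, Ladyzhenskaya's inequality and \eqref{singular}.
\end{proof}

We now show that the initial layer leaves almost no trace.

\begin{lemma}\label{duhamel}
Let $v=U$ for $t<\tau$ and $v=u^K$ for $\tau\le t\le1$. Then $|v|_0\le C$ and
\[
v=U+\BB(v,v)+\II f+h^0,\qquad N_\sigma(h^0)\le C\tau^\sigma\quad(0\le\sigma\le1/4).
\]
\end{lemma}

\begin{proof}
By Duhamel's formula the identity holds with $h^0=-\BB(U,U)$ for $t<\tau$, and
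\[
h^0(t)=e^{(t-\tau)\Delta}y\quad\text{for }t\ge\tau,\qquad y=u^K(\tau)-U(\tau)-\BB(U,U)(\tau).
\]
Corollary \ref{velocity} and \eqref{bilinear} give $\|h^0(t)\|_2+t^{1/4}\|h^0(t)\|_4\le C$ for $t\le2\tau$.

For $\phi\in V_0$ we write $\phi=(\phi-Q\phi)+Q\phi$, with $\ell=\sqrt\tau$. The first term lies in $V$. By Proposition \ref{resistance}, $\|\nabla Q\phi\|_2+\tau^{-1/2}\|Q\phi\|_2\le C[\phi]_{\sqrt\tau}$. We apply Corollary \ref{velocity} to each term, and we use $\int_0^\tau\|U\|_4^2\le C\sqrt\tau$ for $\BB(U,U)$. This gives
\[
|\langle y,\phi\rangle|\le C\sqrt\tau\,\big(\|\nabla\phi\|_2+[\phi]_{\sqrt\tau}\big).
\]
For $t\ge2\tau$ and $\phi=e^{(t-\tau)\Delta}\PP\phi_0$, the last factor is at most $Ct^{-1/p}\|\phi_0\|_p$, for $p=2$ and $p=4/3$. Hence $\|h^0(t)\|_2+t^{1/4}\|h^0(t)\|_4\le C\sqrt{\tau/t}$.
\end{proof}

\section{Rigidity of the Lamb-Oseen vortex}

Let $\Gamma(t)$ be the heat kernel and $\Theta(t)=e^{t\Delta}H$ the Lamb-Oseen vortex, so that $\curl\Theta=\Gamma$. We rely on two published results.

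\begin{itemize}
\item[(GW)] Let $\omega\in C((0,T);L^1\cap L^\infty)$ solve the vorticity equation in the plane. If $\|\omega(t)\|_1$ is bounded and $\omega(t)\rightharpoonup\alpha\delta$ as $t\to0$, against continuous functions vanishing at infinity, then $\omega=\alpha\Gamma$. See \cite{GW} and \cite[Theorem 1.1]{GGL}.
\item[(HC)] Let $a=\nabla^\perp d$ with $d\in L^\infty_t(BMO)$. Bounded smooth solutions of $\partial_t\phi+a\cdot\nabla\phi=\Delta\phi$ satisfy the interior parabolic H\"older estimate, with exponent and constant depending only on $\|d\|_{L^\infty(BMO)}$. This is the usual consequence of the Harnack inequality \cite[Theorem 1.1]{SSSZ}.
\end{itemize}

\begin{lemma}\label{dual}
Let $a$ be a smooth solenoidal field on $(0,1]\times\real^2$, with bounded derivatives for $t$ away from $0$. Assume that $\sqrt t\|a(t)\|_\infty+\|a(t)\|_{L^{2,\infty}}\le A$. There is $\beta=\beta(A)\in(0,1)$ with the following property. Let $0\le\sigma<\beta/2$, and let $Z$ satisfy
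\begin{equation}\label{Zp}
\|Z(s)\|_p\le C_ps^{1/p-1/2-\sigma}\qquad\text{for all }1<p\le2 .
\end{equation}
If $\partial_s\phi+a\cdot\nabla\phi+\Delta\phi=0$ on $(0,t)$ and $\phi(t)\in C_c^\infty$, then
\[
\liminf_{s\to0}|\langle\curl Z(s),\phi(s)\rangle|=0 .
\]
\end{lemma}

\begin{proof}
By Poincar\'e's inequality, the stream function of $a$ has $BMO$ norm at most $CA$. The maximum principle and (HC), with time reversed, show that $\phi$ is uniformly parabolically $\beta$-H\"older on $(0,t/2]\times\real^2$. On $[s,2s]$ the drift is bounded by $As^{-1/2}$, so the interior gradient estimate gives $\|\nabla\phi(s)\|_\infty\le Cs^{(\beta-1)/2}$ for small $s$.

The energy identity gives $\int_0^t\|\nabla\phi\|_2^2\,ds<\infty$. So $\|\nabla\phi(s)\|_2\le s^{-1/2}$ along a sequence $s\to0$. Along this sequence, with $1/p+1/q=1$,
\[
|\langle\curl Z(s),\phi(s)\rangle|\le\|Z(s)\|_p\|\nabla\phi(s)\|_q\le Cs^{\beta/2-\sigma-(1+\beta)/q}.
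\]
The exponent is positive for large $q$.
\end{proof}

\begin{proposition}\label{liouville}
{\rm(a)} The only mild solution with initial velocity $\alpha H$ is $\alpha\Theta$.

{\rm(b)} For each $M$ there is $\sigma_0\in(0,1/4]$ with the following property. If $|\alpha|\le M$, $|z|_{\sigma_0}<\infty$ and $z=\BB(\alpha\Theta,z)+\BB(z,\alpha\Theta)$, then $z=0$.
\end{proposition}

\begin{proof}
(a) Let $u=\alpha\Theta+W$ with $W=\BB(u,u)$. By \eqref{bilinear}, $W$ is bounded in $L^2$. So $u$ is bounded in $L^{2,\infty}$, and $\|u(t)\|_r\le C_rt^{1/r-1/2}$ for $r>2$. Estimating $u\otimes u$ in $L^p$ shows that $W$ satisfies \eqref{Zp} with $\sigma=0$.

Let $\omega=\curl u$, and take $\phi$ as in Lemma \ref{dual} with $a=u$. Then
\[
\langle\omega(t),\phi(t)\rangle=\langle\omega(s),\phi(s)\rangle=\alpha\langle\Gamma(s),\phi(s)\rangle+\langle\curl W(s),\phi(s)\rangle .
\]
The lemma and the maximum principle give $|\langle\omega(t),\phi(t)\rangle|\le|\alpha|\|\phi(t)\|_\infty$, that is, $\|\omega(t)\|_1\le|\alpha|$. Since $\omega$ solves a linear parabolic equation with smooth bounded coefficients for positive time, it is continuous with values in $L^1\cap L^\infty$. It tends to $\alpha\delta$ as $t\to0$, and $u=H*\omega$. We conclude by (GW).

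(b) Take $\beta$ from Lemma \ref{dual}, valid for all the drifts $a=\alpha\Theta$ with $|\alpha|\le M$, and set $\sigma=\sigma_0=\beta/4$. By \eqref{bilinear}, $\|z(t)\|_2\le Ct^{-\sigma}$. Estimating $\Theta\otimes z$ in $L^p$ then shows that $z$ satisfies \eqref{Zp}. The vorticity $\zeta=\curl z$ is smooth for $t>0$ and solves
\begin{equation}\label{zeta}
\partial_t\zeta+\alpha\Theta\cdot\nabla\zeta-\Delta\zeta=g,\qquad g=-\alpha\,z\cdot\nabla\Gamma=\frac\alpha{2t}(x\cdot z)\,\Gamma .
\end{equation}
Following \cite{GW}, we use the norm $\|g\|_{Y_t}^2=\int g^2/\Gamma(t)$. The source has mean zero, and $\|g(t)\|_{Y_t}\le Ct^{-1}\|z(t)\|_2\le Ct^{-1-\sigma}$.

The function $\Gamma$ solves \eqref{zeta} with zero right-hand side. Hence any mean-zero solution $\xi$ of \eqref{zeta} in this weighted space, with a given source $g$, satisfies
\begin{equation}\label{gauss}
\frac d{dt}\|\xi\|_{Y_t}^2=-2\int\Gamma\Big|\nabla\frac\xi\Gamma\Big|^2+2\int\frac{\xi g}\Gamma\le-\frac1t\|\xi\|_{Y_t}^2+2\int\frac{\xi g}\Gamma ,
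\end{equation}
by the Gaussian Poincar\'e inequality. In particular the evolution operator $S(t,s)$ of the homogeneous equation has norm at most $(s/t)^{1/2}$ from $Y_s$ to $Y_t$ on mean-zero functions.

Pairing \eqref{zeta} with $\phi$ and using Lemma \ref{dual}, we find $\zeta(t)=\int_0^tS(t,s)g(s)\,ds$. Thus $\zeta$ has mean zero and $\|\zeta(t)\|_{Y_t}\le Ct^{-\sigma}$. Since $z=H*\zeta$, symmetrization gives
\[
\int\zeta\,x\cdot z=\frac12\iint\zeta(x)\zeta(y)\,(x-y)\cdot H(x-y)\,dx\,dy=0 .
\]
So the last term in \eqref{gauss} vanishes for $\xi=\zeta$, and $t\|\zeta(t)\|_{Y_t}^2$ is nonincreasing. It tends to zero as $t\to0$. Hence $\zeta=0$ and $z=0$.
\end{proof}

\section{Compactness and stability in the full plane}

\begin{proposition}\label{stability}
Let $M>0$ and $0<\sigma\le\sigma_0(M)$. There is $C=C(M,\sigma)$ such that the following holds for every $u_0\in\AM$ and every mild solution $u$ with $|u|_0\le M$.

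{\rm(a)} If $v=U+\BB(v,v)+h$ and $|v|_0\le M$, then $|v-u|_\sigma\le C|h|_\sigma$.

{\rm(b)} If $z=\BB(u,z)+\BB(z,u)+h$ and $|z|_\sigma<\infty$, then $|z|_\sigma\le C|h|_\sigma$.
\end{proposition}

\begin{proof}
In case (a) put $z=v-u$, and in case (b) put $v=u$. In both cases
\[
z=\BB(u,z)+\BB(z,v)+h,\qquad|z|_\sigma<\infty .
\]

\emph{Step 1: compactness.} Consider data $u_0^n\in\AM$, mild solutions $u_n$, and fields $v_n$, $z_n$ such that $|u_n|_0\le M$, $|v_n|_0\le M$, $|z_n|_\sigma\le2$, $\|z_n(1)\|_4=1$ and
\[
|v_n-U_n-\BB(v_n,v_n)|_\sigma+|z_n-\BB(u_n,z_n)-\BB(z_n,v_n)|_\sigma\to0 .
\]
We claim that, after translations and extraction of a subsequence, $u_0^n\to u_0\in\AM$ and $(u_n,v_n,z_n)(t)\to(u,v,z)(t)$ in $L^4_\loc$ for each $t$. Here $u$ and $v$ are mild solutions with initial velocity $u_0$, and
\begin{equation}\label{limit}
z=\BB(u,z)+\BB(z,v),\qquad|z|_\sigma\le2,\qquad z(1)\ne0 .
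\end{equation}

By \eqref{bilinear}, $z_n(1)$ differs by a term tending to zero in $L^4$ from a field $\tilde z_n$ bounded in $H^{3/4}$. Summing the Sobolev inequality over the unit squares $q$ of a grid,
\[
\|\tilde z_n\|_4^4\le C\|\tilde z_n\|_{H^{3/4}}^2\,\sup_q\|\tilde z_n\|_{L^4(q)}^2 .
\]
We can therefore translate so that $\|z_n(1)\|_{L^4([0,1]^2)}$ stays bounded below.

Along a subsequence the data converge, and $U_n(t)\to U(t)$ locally uniformly. On each interval $[\delta,1]$, all the terms $\BB(\cdot,\cdot)$ are bounded in $H^{3/4}$ and uniformly Lipschitz in time with values in $H^{-2}$. By the Arzel\`a-Ascoli theorem they converge in $L^4_\loc$ for each $t$, along a further subsequence. The tensor products then converge weakly in $L^2$ at each time $s$, and their norms are bounded by $Cs^{-1/2-\sigma}$. Dominated convergence identifies the limits and proves the claim.

\emph{Step 2: first blow-up.} If the proposition fails, there are sequences as in (a) or (b) with $|h_n|_\sigma/|z_n|_\sigma\to0$. Choose $t_n$ with $t_n^{\sigma+1/4}\|z_n(t_n)\|_4\ge|z_n|_\sigma/2$, and rescale $t_n$ to $1$. The bounds involving $M$ are preserved, and now
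\[
|z_n|_\sigma\le2\|z_n(1)\|_4,\qquad|h_n|_\sigma/\|z_n(1)\|_4\to0 .
\]
In case (a) we have $\|z_n(1)\|_4\le2M$, so $|h_n|_\sigma\to0$ as well. Step 1, applied to $z_n/\|z_n(1)\|_4$, gives mild solutions $u,v$ with a common initial velocity $u_0=H*\mu+v_0$, and a field $z$ satisfying \eqref{limit}.

\emph{Step 3: second blow-up.} This field $z$ does not vanish identically on any interval $(0,\delta)$. Otherwise
\[
\|z(t)\|_4\le C_\delta\int_\delta^t(t-s)^{-3/4}\|z(s)\|_4\,ds,
\]
and Gronwall's lemma would give $z(1)=0$. So we may choose $t_n\le1/n$ at which $t^{\sigma+1/4}\|z(t)\|_4$ is at least half of its supremum over $(0,1/n]$, this supremum being positive. We rescale $t_n$ to $1$, normalize $z$, and apply Step 1 again.

The initial velocities are now $\sqrt{t_n}\,u_0(x_n+\sqrt{t_n}\,\cdot)$, for some points $x_n$. Their $L^2$ parts tend weakly to zero. For each $\epsilon>0$, every sufficiently small disc has $|\mu|$-measure less than $\epsilon$ once a single point is removed from it. So the limit of the rescaled measures is supported at one point at most. After a translation, the limit initial velocity is $\alpha H$ with $|\alpha|\le M$. By Proposition \ref{liouville}(a), both limit solutions equal $\alpha\Theta$. Then \eqref{limit} contradicts Proposition \ref{liouville}(b).
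\end{proof}

Taking $h=0$ in (a) shows that the full-plane solution is unique. For $v_0=0$ it is the solution of \cite{GMO}, whose uniqueness for large measures is due to Gallagher and Gallay \cite{GG}.

Part (b) allows us to solve the linearized equation $z=\BB(u,z)+\BB(z,u)+h$ whenever $|h|_0<\infty$. If $h$ vanishes near $t=0$, this is a Volterra equation with an integrable kernel. In general we replace $h$ by $h\mathbf 1_{t>\delta}$; by (b), the solutions converge in the norm $|\cdot|_\sigma$ as $\delta\to0$. We denote by $\RR h$ the unique solution with $|z|_{\sigma_0}<\infty$. By (b) and \eqref{bilinear},
\begin{equation}\label{response}
N_\sigma(\RR h)\le CN_\sigma(h),\qquad0<\sigma\le\sigma_0 .
\end{equation}
We call $\RR\II f$ the \emph{linear response} of $u$ to the force $f$. It is the mild solution of
\[
\partial_tz-\Delta z+u\cdot\nabla z+z\cdot\nabla u+\nabla p=f,\qquad\operatorname{div}z=0,\qquad z(0)=0 .
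\]
On an interval $(0,T]$ it is defined by rescaling.

\section{Passing to the limit}

We can now state and prove the main result. Recall that $\kappa_0$ is an absolute constant.

\begin{theorem}\label{main}
For every $M>0$ there are a constant $C_M$ and a function $\varpi_M$, with $\varpi_M(\kappa)\to0$ as $\kappa\to0$, such that the following holds. Let $u_0\in\AM$ and $T>0$, and let $K\subset\real^2$ be any compact set with
\[
\kappa\equiv\Cap_{\sqrt T}(K)\le\kappa_0 .
\]
Let $u$ be the full-plane solution and $u^K$ any solution outside $K$, both with initial velocity $u_0$. Then
\begin{equation}\label{rate}
\|u^K(T)-u(T)\|_{L^2(\real^2)}\le C_M\,\kappa .
\end{equation}
Moreover, let $\lambda$ be the equilibrium measure of $K$ at scale $\sqrt T$, and let $z$ be the linear response of $u$ to the force $-2u\lambda$. Then
\begin{equation}\label{expansion}
\|u^K(T)-u(T)-z(T)\|_{L^2(\real^2)}\le\varpi_M(\kappa)\,\kappa .
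\end{equation}
\end{theorem}

\begin{proof}
We rescale $T$ to $1$. If the capacity vanishes, we argue with an arbitrary $\kappa>0$ and let $\kappa\to0$ at the end. Let $v$ be as in Lemma \ref{duhamel}. Both $|u|_0$ and $|v|_0$ are bounded by some $M_1=M_1(M)\ge M$. Let $\sigma_0=\sigma_0(M_1)$, $y=v-u$ and $h=\II f+h^0$.

For each fixed $\sigma\in(0,\sigma_0]$ we have $\tau^\sigma=o(\kappa)$. So Lemmas \ref{force} and \ref{duhamel} give $N_\sigma(h)\le C\kappa$, and Proposition \ref{stability}(a) gives $|y|_\sigma\le C\kappa$. Since $y=\BB(u,y)+\BB(y,v)+h$, \eqref{bilinear} yields
\begin{equation}\label{ybound}
N_\sigma(y)\le C\kappa .
\end{equation}
At $t=1$ this is \eqref{rate}.

Now take $\sigma=\sigma_0$ and $f_1=-2u\lambda$. We have $y=\RR(h+\BB(y,y))$, so
\[
y-z=\RR\big(\II(f-f_1)+h^0+\BB(y,y)\big).
\]
We know that $N_\sigma(h^0)=o(\kappa)$. By \eqref{bilinear}, and \eqref{ybound} with exponent $\sigma/2$, we have $N_\sigma(\BB(y,y))\le C\kappa^2$. In view of \eqref{singular} and \eqref{response}, it suffices to prove that
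\begin{equation}\label{ff1}
|\langle f(t)-f_1(t),\phi\rangle|\le o(\kappa)\,t^{-1/2-\sigma}[\phi]_{\sqrt t}.
\end{equation}

For $t<\tau$ we have $f=0$, and by \eqref{smooth} the left-hand side is at most $C\kappa\tau^\sigma t^{-1/2-\sigma}\|\phi\|_\infty$. For $t>\tau$, Lemma \ref{force}, \eqref{smooth} and \eqref{ybound} give
\[
t^{1/4}\|\Psi-u\|_4\le C\sqrt\kappa\,t^{-\sigma},\qquad[\Psi-u]_{\sqrt t}\le Ct^{-1/2}.
\]
The Gagliardo-Nirenberg inequality $\|g\|_\infty\le C\|g\|_4^{2/5}\|\nabla g\|_3^{3/5}$ then shows that $\|\Psi-u\|_\infty\le C\kappa^{1/5}t^{-1/2-\sigma}$. Since $\lambda$ has mass at most $\kappa$, \eqref{ff1} follows from Lemma \ref{force}.
\end{proof}

We return to the problem of \cite{ILN}, now with no restriction on the circulation.

\begin{corollary}\label{wake}
Let $\gamma\in\real$, and let $u^\vare$ be the flow outside $\vare\Omega$ with initial vorticity $\omega_0$ and circulation $\gamma$, extended by zero. Let $u$ be the full-plane solution with initial vorticity $\omega_0+\gamma\delta$, and let $z_*$ be its linear response to the force $f_*=-u(t,0)\delta$. For each $T>0$,
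\[
|\log\vare|\,\big(u^\vare(T)-u(T)\big)\to4\pi z_*(T)\quad\text{in }L^2(\real^2)\text{ as }\vare\to0 .
\]
If $u(T,0)\ne0$, then $z_*(T)\ne0$, so the error is exactly of order $1/|\log\vare|$.
\end{corollary}

\begin{proof}
We may take $T=1$. Comparison with discs gives $\kappa=\Cap_1(\vare\overline\Omega)\sim2\pi/|\log\vare|$. The flow $u^\vare$ starts from the field $u_0'$ in \eqref{ilndata}, whose heat flow $U'$ satisfies $N_\sigma(U'-U)\le C\vare^{2\sigma}=o(\kappa)$. So the proof of Theorem \ref{main} applies with $U'-U$ added to $h^0$, and \eqref{expansion} holds.

The measure $\lambda$ is supported in $B(0,C\vare)$. By \eqref{smooth} and Morrey's inequality,
\[
|\langle f_1-2\kappa f_*,\phi\rangle|\le C\kappa\,t^{-1/2}\min\big(1,\vare/\sqrt t\big)^{1/3}[\phi]_{\sqrt t}.
\]
Using \eqref{singular} and \eqref{response} with $0<\sigma\le\min(\sigma_0,1/6)$, we get $N_\sigma(z-2\kappa z_*)\le C\kappa\vare^{2\sigma}$. This proves the convergence.

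Finally, $z_*(1)-\II f_*(1)=\BB(u,z_*)(1)+\BB(z_*,u)(1)$ is a bounded function, because $u\otimes z_*$ is bounded in $L^4$ near $t=1$. On the other hand,
\[
\big(e^{r\Delta}\II f_*(1)\big)(0)=-\int_0^1\frac{u(s,0)}{8\pi(1-s+r)}\,ds,
\]
which is unbounded as $r\to0$ if $u(1,0)\ne0$. In that case $z_*(1)\notin L^\infty$, and in particular $z_*(1)\neq0$.
\end{proof}

The condition $u(T,0)\ne0$ holds, for example, if $\gamma=0$, $(H*\omega_0)(0)\ne0$ and $T$ is small. Hence the power of $\kappa$ in \eqref{rate} cannot be improved. Our last result shows that the hypothesis on the obstacles is optimal as well.

\begin{corollary}\label{iff}
Let $K_n$ be compact sets.

{\rm(a)} Suppose that $\Cap_1(K_n)\to0$ and that $u_0^n\in\AM$ tends to $u_0$ in the sense of distributions. Then any solutions $u^n$ outside $K_n$ with data $u_0^n$ converge, in $L^2_\loc$ at each time $t>0$, to the full-plane solution $u$ with data $u_0$. If $u_0^n=u_0$, then $\sup_{t\ge\delta}\|u^n(t)-u(t)\|_2\to0$ for every $\delta>0$.

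{\rm(b)} Suppose that $K_n\subset B(0,R)$. Suppose also that, for every solenoidal $u_0\in C_c^\infty$, the Leray solutions $u^n$ outside $K_n$ converge to $u$ in the sense of distributions at each time. Then $\Cap_1(K_n)\to0$.
\end{corollary}

\begin{proof}
(a) For $t\ge\delta$ we have $\Cap_{\sqrt t}(K_n)\le\max(1,1/\delta)\Cap_1(K_n)$. By \eqref{rate}, $u^n$ may be replaced by the full-plane solution with data $u_0^n$. These solutions converge to $u$, by uniqueness and the compactness argument in Step 1 of the proof of Proposition \ref{stability}.

(b) Take $u_0=(2,0)$ on $B(0,R)$, and choose $T$ so that the first component $u_1$ of $u$ is at least $1$ on $[0,T]\times B(0,R)$. For every $t$,
\[
\|u^n(t)\|_2^2+2\int_0^t\|\nabla u^n\|_2^2\,ds\le\|u_0\|_2^2=\|u(t)\|_2^2+2\int_0^t\|\nabla u\|_2^2\,ds .
\]
Together with weak convergence, this implies that $u^n\to u$ strongly in $L^2(0,T;H^1)$. The function $g_n=T^{-1}\int_0^T(u_1-u_1^n)\,dt$ is a limit in $H^1$ of test functions which are at least $1$ on $K_n$. Hence $\Cap_1(K_n)\le\|g_n\|_{H^1}^2\to0$.
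\end{proof}

\section{Conclusions}

To first order, a planar obstacle of small capacity acts on the fluid only through its equilibrium measure. Its shape enters in no other way, the friction it produces is isotropic, and the circulation around it matters only through the full-plane flow $u$. Because Theorem \ref{main} is scale invariant, it also applies to a fixed obstacle at large times. There $\Cap_{\sqrt t}(K)=O(1/\log t)$, so the exterior flow and the full-plane flow approach each other at least at this rate.

Some questions remain open. The constant $C_M$ comes from an argument by contradiction, and we have no bound for it in terms of $M$. Such a bound would be needed to let the viscosity and the obstacle vanish together, another problem raised in \cite{ILN}. We expect the remainder in \eqref{expansion} to be $O(\kappa^2)$ for a single smooth obstacle, but we have proved only $o(\kappa)$. Lastly, we do not claim uniqueness outside a general compact set when the initial energy is locally infinite; Theorem \ref{main} holds for every solution in the sense of Definition \ref{sol}.

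\end{document}
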